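\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\title{Non-uniqueness of finite energy solutions of the controlled two-phase Navier-Stokes equations with surface tension in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a single viscous incompressible fluid in the plane, every force in $L_2(0,t_0;H^{-1})$ produces exactly one finite energy solution. We show that this fails for two fluids with surface tension, for all positive densities, viscosities and surface tension coefficients. Starting from a flat interface at rest, one control in $L_\infty(0,t_0;H^{-1})$, smooth for $t>0$, generates a continuum of weak solutions. They satisfy the energy equality, have bounded velocity and are classical for $t>0$. Their interfaces are graphs of arbitrarily small slope, so that neither a change of topology nor a varifold defect occurs. We first construct forced steady states of the capillary Stokes problem with an unstable eigenvalue. Then we let such a state expand slowly from a point and follow the unstable mode back to the initial time. Finally, we show that all these solutions are limits of classical ones. Hence the control-to-state map has no continuous extension to any ball around zero in the energy space of controls.
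\end{abstract}

{\bf Keywords.~} two-phase flow, surface tension, sharp interface, Navier-Stokes equations, Leray-Hopf solutions, non-uniqueness, optimal control

\section{Introduction}
We study two immiscible incompressible Newtonian fluids in $\R^2$, separated by the graph $\Gamma(t)=\{y=h(t,x)\}$. They fill $\Omega_1(t)=\{y<h(t,x)\}$ and $\Omega_2(t)=\{y>h(t,x)\}$ and have densities $\rho_i>0$ and viscosities $\mu_i>0$. Let $\rho,\mu$ be the corresponding piecewise constant functions, $n$ the upward unit normal and $\kappa$ the curvature of $\Gamma(t)$. We write $[\,\cdot\,]$ for the upper minus the lower trace and $Du=\frac12(\nabla u+\nabla u^\top)$. With the surface tension coefficient $\sigma>0$ and a distributed control $c$, the flow starting from rest is governed by
\begin{equation}\label{P}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla q=c,\quad \Div u&=0&&\text{in }\Omega_1(t)\cup\Omega_2(t),\\
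-[(2\mu Du-qI)n]=\sigma\kappa n,\quad [u]&=0&&\text{on }\Gamma(t),\\
\partial_th+u_1\partial_xh-u_2&=0&&\text{on }\Gamma(t),\\
u(0)=0,\quad h(0)&=0.
\end{aligned}
\end{equation}
Let $u\in L_\infty(0,t_0;L_2)\cap L_2(0,t_0;H^1)$ be solenoidal and $h\in L_\infty(0,t_0;H^1)$. We call $(u,h)$ a \emph{weak solution} if the phase indicator $\alpha=1_{\Omega_1(t)}$ solves $\partial_t\alpha+\Div(\alpha u)=0$, $\alpha(0)=1_{\{y<0\}}$, and
\begin{multline}\label{weak}
\int_0^{t_0}\!\!\int_{\R^2}\bigl(-\rho u\cdot\partial_t\varphi-\rho u\otimes u:\nabla\varphi+2\mu Du:D\varphi\bigr)\\
+\sigma\int_0^{t_0}\!\!\int_{\Gamma(t)}(I-n\otimes n):\nabla\varphi=\int_0^{t_0}\langle c,\varphi\rangle
\end{multline}
for all solenoidal $\varphi\in C_c^\infty([0,t_0)\times\R^2)$. The energy equality reads
\begin{equation}\label{energy}
\int_{\R^2}\frac\rho2|u(t)|^2+\sigma\int_\R\Bigl(\sqrt{1+|\partial_xh(t)|^2}-1\Bigr)+\int_0^t\!\!\int_{\R^2}2\mu|Du|^2=\int_0^t\langle c,u\rangle .
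\end{equation}
It bounds the state in terms of the norm of $c$ in $L_2(0,t_0;H^{-1})$. We ask whether such a control also determines the state.

For one fluid in the plane the answer is yes, by the theorem of Lions and Prodi \cite{LP}, see also \cite{Lad}. The resulting control-to-state map underlies the optimal control theory of planar flows \cite{AT,HK}. For variable density and constant viscosity, without surface tension and force, uniqueness in the energy class has been obtained recently, see \cite{HSWZ,Sk}.

For two fluids with surface tension, local strong solutions exist and are unique \cite{Den,KPW,PS}. Diehl, Haubner, Ulbrich and Ulbrich \cite{DHUU} showed that they depend differentiably on small controls in $L_p(0,t_0;H^1_p)$, where $p>4$ in the plane, and derived sensitivity equations for a Volume-of-Fluid form of \eqref{weak}. Global varifold solutions were constructed by Plotnikov \cite{Plo} for shear thickening fluids and by Abels \cite{Abels} in a setting that includes Newtonian fluids. Fischer and Hensel \cite{FH} proved that varifold solutions coincide with a strong solution as long as the latter exists. These results do not decide uniqueness within the energy class.

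In this paper we show that uniqueness fails, for all values of $\rho_i,\mu_i,\sigma>0$. Theorem \ref{thm:main} provides one control $c\in L_\infty(0,t_0;H^{-1})$ with a continuum of weak solutions. All of them satisfy \eqref{energy}, are classical for $t>0$, and have bounded velocity and arbitrarily small slope. We know of no earlier example of non-uniqueness for \eqref{P} in the energy class in two dimensions. The case $\rho_1=\rho_2$, $\mu_1=\mu_2$ is included. There the velocity is unique if $\sigma=0$, so uniqueness is destroyed by surface tension alone. The underlying reason is scaling. Capillarity and viscosity balance when lengths are proportional to times, and for this scaling the energy is supercritical even in the plane.

The idea of deriving non-uniqueness from an unstable self-similar flow is due to Jia and \v Sver\'ak \cite{JS} and, with a force, to Vishik \cite{Vishik}. Albritton, Bru\'e and Colombo \cite{ABC} used it for Leray solutions of the forced equations in three dimensions; see \cite{HWY} for a computer-assisted approach without force. In the plane, such results for one fluid require weaker dissipation \cite{AC} or solutions outside the energy class \cite{MS}. We follow this general strategy, but the vortex instabilities behind \cite{ABC,AC,Vishik} are not available, since the Reynolds number of our flows tends to zero as $t\to0$. We therefore need instabilities of the Stokes problem. For $\mu_1\ne\mu_2$ we use the slip that arises when an interface under shear is displaced, an effect known from Yih's work \cite{Yih}. For $\mu_1=\mu_2$ we show that a sharp bend of the interface can amplify a displacement, and we design a tangential flow that turns this displacement into an eigenfunction. Since \eqref{P} has no scaling symmetry, we let the unstable state expand slightly more slowly than linearly in time and freeze the coefficients on long intervals of a rescaled time.

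Section \ref{sec:2} contains the transformed problem and the function spaces. In section \ref{sec:3} we construct the background flow (\ref{sec:31}), prove resolvent estimates at small Reynolds number (\ref{sec:32}) and find the instabilities (\ref{sec:33}). Non-uniqueness is shown in \ref{sec:41} for the transformed problem and in \ref{sec:42} in physical coordinates. Section \ref{sec:5} treats the control-to-state map.

\section{Transformation to a flat interface}\label{sec:2}
Let $H(t,x,y)$ satisfy $H(t,x,0)=h(t,x)$ and $J:=1+\partial_yH\ge\frac12$. Set $\Phi(x,y)=(x,y+H)$ and let $P$ be the Jacobian matrix of $\Phi$ divided by $J$. Like Beale \cite{Beale}, we use the Piola transform $u=\cP_Hw$, defined by $u\circ\Phi=Pw$. With $\nabla^\perp=(\partial_y,-\partial_x)$ we have
\begin{equation}\label{piola}
\cP_H\nabla^\perp\psi=\nabla^\perp(\psi\circ\Phi^{-1}),\qquad (u_2-u_1\partial_xh)|_{\Gamma}=w_2(\cdot,0).
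\end{equation}
Let $D^H$ be the symmetric gradient formed with $(\partial_x-J^{-1}\partial_xH\,\partial_y,\,J^{-1}\partial_y)$, and let $\hat\rho,\hat\mu$ be the coefficients for the interface $y=0$. For solenoidal $w$ and solenoidal test fields $\phi$, the equations in \eqref{P} become $\cN(w,H)=0$, where $\cN=(\cN_1,\cN_2)$ and
\begin{align}
\cN_1(w,H)[\phi]&=\int\hat\rho\,\bigl(J\partial_t+(w-\partial_tH\,e_2)\cdot\nabla\bigr)(Pw)\cdot P\phi+\cS(w,H)[\phi],\notag\\
\cS(w,H)[\phi]&=\int J\bigl(2\hat\mu D^H(Pw):D^H(P\phi)-(c\circ\Phi)\cdot P\phi\bigr)\label{Ptrans}\\
&\quad+\sigma\int_{\{y<0\}}\nabla^\perp\Bigl(\frac{\partial_xH}{\sqrt{1+|\partial_xH|^2}}\Bigr)\cdot\nabla\phi_2,\notag\\
\cN_2(w,H)&=\partial_th-w_2(\cdot,0).\notag
\end{align}
The last integral in $\cS$ equals $-\int_\R\kappa\,\phi_2(\cdot,0)\,dx$. If $t,x,y,H$ are measured in units of $\nu>0$ and $c$ in units of $\nu^{-2}$, the only change in \eqref{Ptrans} is a factor $\nu$ in front of the inertial integral. Thus $\nu$ acts as a Reynolds number.

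We denote the $L_2$ norm by $\|\cdot\|$ and the Hilbert transform by $\cH$, so that $\partial_x\cH=|\partial_x|$. By $B$ we mean a fixed large square centred at $0$. For velocities we use
\[
\dot V=\{v\in H^1_{loc}(\R^2):\nabla v\in L_2,\ \Div v=0\},\quad V=\dot V\cap L_2,\quad |v|_\tau^2=\|\nabla v\|^2+|\tau|\,\|v\|^2 .
\]
For displacements of the interface and $\vartheta\ge\frac12$, let $Z^\vartheta$ be the space of all $\eta$ with $\hat\eta\in L_{1,loc}(\R)$ and
\[
\|\eta\|_\vartheta^2:=\int_\R\bigl(|\xi|\log^2(e+1/|\xi|)+|\xi|^{2\vartheta}\bigr)|\hat\eta(\xi)|^2\,d\xi<\infty .
\]
The logarithm gives $\int_{|\xi|<1}|\hat\eta|\lesssim\|\eta\|_{1/2}$. Hence $Z^\vartheta$ is a Hilbert space that embeds into the uniformly local space $H^\vartheta_{ul}$ and contains $H^\infty=\bigcap_kH^k$ densely. Also $\|\eta\|_{L_\infty}^2\lesssim\|\eta\|_1^2\lesssim\|\eta\|_{1/2}\|\eta\|_{3/2}$.

We extend $\eta$ to $\R^2$ by $\widehat{E\eta}(\xi,y)=e^{-y^2\xi^2}\hat\eta(\xi)$. The operator $E$ commutes with dilations, and
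\begin{equation}\label{ext}
\|E\eta\|_{L_2(B)}+\|\nabla E\eta\|+\|y\nabla^2E\eta\|\lesssim\|\eta\|_{1/2},\qquad\|\nabla^2E\eta\|\lesssim\|\eta\|_{3/2}.
\end{equation}
Finally, the elementary inequality
\begin{equation}\label{trace0}
(|\xi|+|\tau|^{1/2})|\hat v(\xi,0)|^2\lesssim\int_\R\bigl(|\widehat{\nabla v}|^2+|\tau||\hat v|^2\bigr)(\xi,y)\,dy
\end{equation}
implies for small $\nu$ and $|\tau|\gtrsim\nu$ that
\begin{equation}\label{trace}
\|v(\cdot,0)\|_{1/2}+\|v\|_{H^1(B)}\lesssim\ell\,|v|_\tau\quad\text{for }v\in V,\qquad\ell:=\log(1/\nu).
\end{equation}

\section{Unstable steady states of the Stokes problem}\label{sec:3}
\subsection{The background flow and its linearization}\label{sec:31}
A \emph{profile} is a triple $h_*,\beta,b\in C_c^\infty(\R)$ with $\int h_*=0$ such that
\[
b=0\quad\text{if }\mu_1=\mu_2,\qquad\beta=0\quad\text{if }\mu_1\ne\mu_2 .
\]
Throughout this section, $\rho,\mu,n$ and all jumps refer to the graph $\Gamma_*$ of $h_*$. Traces on $\Gamma_*$ are regarded as functions of $x$, and
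\[
T=(1,h_*'),\quad N=(-h_*',1),\quad\omega=|N|,\quad\kappa=h_*''/\omega^3 .
\]
For $s<-3$ we define a length scale, its growth rate and the physical time by
\begin{equation}\label{scale}
r(s)=e^{-\log^2|s|},\qquad\varepsilon(s)=\frac{r'(s)}{r(s)}=\frac{2\log|s|}{|s|},\qquad t(s)=\int_{-\infty}^sr .
\end{equation}
Thus $t\to0$ as $s\to-\infty$, and $dr/dt=\varepsilon\to0$. The function $r$ decays faster than every power of $1/|s|$ and more slowly than every exponential.

\begin{lemma}\label{lem:back}
For every profile there are functions $U,Q,C$ of $(s,x,y)$, with spatial support in a fixed ball, such that
\begin{equation}\label{back}
\bar h=r\,h_*(x/r),\qquad(\bar u,\bar q,c)=(U,r^{-1}Q,r^{-2}C)(s,x/r,y/r)
\end{equation}
solves \eqref{P} for $t>0$. The functions $U,Q$ are smooth up to $\Gamma_*$ from both sides, and $C$ is smooth. They differ by $O(\varepsilon)$, with all derivatives, from a solution $(U_*,Q_*,C_*)$ of the steady two-phase Stokes problem with surface tension, which satisfies
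\[
U_*=\beta T,\qquad[\partial_yU_*]=bT\qquad\text{on }\Gamma_* .
\]
\end{lemma}
\begin{proof}
We need $\Div U=0$, the two jump conditions, $U\cdot N=\varepsilon(h_*-xh_*')$ on $\Gamma_*$, and
\begin{equation}\label{sim}
r\rho\bigl(\partial_sU-\varepsilon(x,y)\cdot\nabla U+U\cdot\nabla U\bigr)-\mu\Delta U+\nabla Q=C .
\end{equation}
In the variables $x$ and $Y=y-h_*(x)$, a stream function $\Psi$ gives $U=\partial_Y\Psi\,T-\partial_x\Psi\,e_2$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. In the lower fluid take $Q=0$ and
\[
\Psi=(\psi_0+\beta Y+\psi_2^-Y^2)\chi(Y),\qquad\psi_0=-\varepsilon\int_{-\infty}^x(h_*-xh_*') .
\]
Here $\psi_0$ has compact support because $\int h_*=0$. We put $\psi_2^-=0$ if $\mu_1=\mu_2$, and $2(\mu_1/\mu_2-1)\psi_2^-=b$ otherwise. Equation \eqref{sim} defines $C$ in the lower fluid.

In the upper fluid consider the formal series $\Psi=\psi_0+\beta Y+\sum_{i\ge2}\psi_iY^i$ and $Q=\sum_{i\ge0}q_iY^i$. The tangential stress condition determines $\psi_2$, and the normal one determines $q_0$. For $\varepsilon=0$ we get $\mu_2\psi_2=\mu_1\psi_2^-$, so that $[\partial_yU]=2(\psi_2-\psi_2^-)T=bT$. The terms of \eqref{sim} with the most $Y$-derivatives are $-\mu\omega^2\partial_Y^3\Psi\,T+\partial_YQ\,N$. Hence the requirement that $C$ have the same Taylor series on both sides determines $(\psi_{i+3},q_{i+1})$ recursively for $i\ge0$.

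All coefficients are polynomials in $r,\varepsilon,\varepsilon',\dots$ whose coefficients are smooth functions of $x$ supported in one fixed interval. They differ from their limits at $s=-\infty$ by $O(\varepsilon)$, with all derivatives. As in Borel's lemma, we multiply the $i$-th terms by $\chi(L_iY)$. For $i\ge1$ we choose $L_i$ independent of $s$ and so large that these terms, and their deviations from the limit divided by $\varepsilon$, have $C^{i-1}$ norm at most $2^{-i}$. The sums have all the stated properties.
\end{proof}

Let $H_*=h_*(x)\chi(y/L)$ with $L$ so large that $|\partial_yH_*|\le\frac14$. Write $\Phi_*$ and $\cP$ for the associated maps and $W_*=\cP^{-1}U_*$. We choose $B$ so that its interior contains the supports of $H_*,U,Q,C$. With $c=C_*$ we have $\cS(W_*,H_*)=0$. Let $\cS'(w,\eta)$ be the derivative of $\cS$ at this point in the direction $(w,E\eta)$. Set
\[
R\eta=\nabla^\perp\bigl(U_{*,1}\,(E\eta)\circ\Phi_*^{-1}\bigr),\qquad G(\eta)=\omega^{-3}\eta'N+\kappa\eta\,e_1,
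\]
and
\begin{equation}\label{good}
\begin{aligned}
v&=\cP w-R\eta,&\Sigma(\eta)&=0&&\text{if }\mu_1=\mu_2,\\
v&=\cP w,&\Sigma(\eta)&=-2\mu D(R\eta)\text{ in each phase}&&\text{if }\mu_1\neq\mu_2.
\end{aligned}
\end{equation}
In the first case $U_*\in W^2_\infty$, so $R\eta\in V$, and $v$ is a good unknown in the sense of Alinhac \cite{Ali}. In the second case $U_*=0$ on $\Gamma_*$, whence
\[
|\Sigma(\eta)\circ\Phi_*|\lesssim1_B\bigl(|E\eta|+|\nabla E\eta|+|y||\nabla^2E\eta|\bigr).
\]
By \eqref{ext}, $\|\Sigma(\eta)\|\lesssim\|\eta\|_{1/2}$. Moreover, $\Sigma:Z^{3/2}\to L_2$ is compact, by Rellich's theorem and because $E$ is smoothing away from $y=0$.

\begin{lemma}\label{lem:lin}
For $w\in\dot V$, $\eta\in Z^{3/2}$, $\phi\in V$ and $\varphi=\cP\phi$ we have $w_2(\cdot,0)=v\cdot N-(\beta\eta)'$ and
\[
\cS'(w,\eta)[\phi]=\int\bigl(2\mu Dv:D\varphi+\Sigma(\eta):\nabla\varphi\bigr)+\sigma\int_\R G(\eta)\cdot(\varphi|_{\Gamma_*})'\,dx .
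\]
\end{lemma}
\begin{proof}
The first identity follows from \eqref{piola}. For the second we may assume by density that $w,\eta,\varphi$ are smooth with compact support. Since $\cS(W_*,H_*)=0$, we may keep the physical test field $\varphi$ fixed instead of $\phi$. Then the force term does not vary.

By \eqref{piola}, the variation of the physical velocity in each phase is $\cP w-R\eta$. The motion of the phases contributes $-\int\eta\,[2\mu DU_*]:D\varphi\,dx$, and this vanishes. Indeed, if $\mu_1=\mu_2$, then $\nabla U_*$ is continuous. Otherwise $U_*=0$ on $\Gamma_*$, so that $2\mu DU_*$ is a pure shear stress there, which is continuous.

The surface term is $\sigma\int\omega^{-1}T\cdot(\varphi(x,h_*(x)))'\,dx$. The variation of $\omega^{-1}T$ is $\omega^{-3}\eta'N$, and that of the trace is $\eta\,\partial_y\varphi$. We integrate the second contribution by parts. The identities $(\omega^{-1}T)'=\kappa N$ and $N\cdot\partial_y\varphi=-(\varphi_1|_{\Gamma_*})'$, the latter due to $\Div\varphi=0$, give the claim.
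\end{proof}

\subsection{Resolvent estimates}\label{sec:32}
From now on the spaces are complexified. For $\re\tau\ge0$ and $\eta\in Z^{3/2}$ consider
\begin{equation}\label{veq}
a_\tau(v,\varphi):=\int\bigl(\tau\rho\,v\cdot\bar\varphi+2\mu Dv:D\bar\varphi\bigr)=-\int\Sigma(\eta):\nabla\bar\varphi-\sigma\int_\R G(\eta)\cdot(\bar\varphi|_{\Gamma_*})',
\end{equation}
where $v,\varphi\in V$ if $\tau\ne0$ and $v,\varphi\in\dot V$ if $\tau=0$. The right hand side exerts no net force. For this reason the Stokes paradox does not occur.

\begin{lemma}\label{lem:K}
Problem \eqref{veq} has a unique solution $v_\tau$ with $v_\tau(\cdot,0)\in Z^{1/2}$. Put $K_\tau\eta=v_\tau\cdot N|_{\Gamma_*}$ and $M=\|G(\eta)\|_{H^{1/2}}+\|\Sigma(\eta)\|$. Then, uniformly in $\tau$,
\[
|v_\tau|_\tau+\|v_\tau\|_{H^1(B)}+\|K_\tau\eta\|_{1/2}\lesssim M,\qquad\|(K_\tau-K_0)\eta\|_{1/2}\lesssim|\tau|^{1/8}M .
\]
\end{lemma}
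\begin{proof}
The function $\varphi|_{\Gamma_*}-\varphi(\cdot,0)$ has compact support and vanishes for constant $\varphi$. Its $H^{1/2}$ norm is therefore $\lesssim\|\nabla\varphi\|_{L_2(B)}$. So the right hand side of \eqref{veq} equals
\[
-\sigma\int_\R G(\eta)\cdot\partial_x\bar\varphi(\cdot,0)+O\bigl(M\|\nabla\varphi\|_{L_2(B)}\bigr).
\]
Since $|a_\tau(v,v)|\gtrsim|v|_\tau^2$, the Lax-Milgram lemma gives a solution with $|v_\tau|_\tau\lesssim M$. It is unique, up to a constant if $\tau=0$.

Replacing $\rho,\mu$ by $\hat\rho,\hat\mu$ in $a_\tau$ causes an error $O(M\|\nabla\varphi\|_{L_2(B)}+M|\tau|^{1/2}\|\varphi\|_{L_2(B)})$. The new form commutes with the projection $\Pi_d$ onto $x$-frequencies $|\xi|\le d$. We test with $\varphi=\Pi_dv_\tau$. Using \eqref{trace0} and Bernstein's inequality $\|\Pi_df\|_{L_2(B)}\lesssim d^{1/2}\|\Pi_df\|$, we find
\begin{equation}\label{low}
|\Pi_dv_\tau|_\tau\lesssim d^{1/2}M,\qquad0<d\le1 .
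\end{equation}
By \eqref{trace0} and dyadic summation, the frequencies $0<|\xi|\le d$ contribute at most a multiple of $d\log^2(e+1/d)M^2$ to $\|v_\tau(\cdot,0)\|_{1/2}^2$. Thus $\|v_\tau(\cdot,0)\|_{1/2}\lesssim M$, where for $\tau=0$ exactly one choice of the constant is admissible. The first estimate follows, because
\begin{equation}\label{loc}
\|v\|_{H^1(B)}+\|v\cdot N\|_{1/2}\lesssim\|\nabla v\|+\|v(\cdot,0)\|_{1/2}.
\end{equation}

Now let $0<|\tau|\le1$ and $f=v_\tau-v_0$. The field $\varphi=f-\Pi_df$ lies in $V$ and $\|\varphi\|\le d^{-1}\|\nabla f\|$. Since $a_0(f,\varphi)=-\tau\int\rho v_\tau\cdot\bar\varphi$, \eqref{low} yields
\[
\|\nabla f\|^2\lesssim\bigl(d^{1/2}+|\tau|^{1/2}d^{-1}\bigr)M\|\nabla f\| .
\]
With $d=|\tau|^{1/3}$ we get $\|\nabla f\|\lesssim|\tau|^{1/6}M$. Splitting the trace at frequency $d$ gives $\|f(\cdot,0)\|_{1/2}\lesssim|\tau|^{1/8}M$, and \eqref{loc} finishes the proof.
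\end{proof}

The linearized motion of the interface is described by
\[
A_\tau\eta=K_\tau\eta-(\beta\eta)',\qquad A_\tau:Z^{3/2}\to Z^{1/2}.
\]
If $\mu_1=\mu_2$, then $K_\tau$ depends only on $h_*$. In that case the next lemma allows any real $\beta\in H^\infty$.

\begin{lemma}\label{lem:res}
For $\gamma>0$ there are $\nu_0,\lambda_1>0$ such that $\lambda-A_{\nu\lambda}$ is invertible and
\begin{equation}\label{res}
\|\eta\|_{3/2}+|\lambda|\,\|\eta\|_{1/2}\lesssim\|(\lambda-A_{\nu\lambda})\eta\|_{1/2}
\end{equation}
whenever $0\le\nu\le\nu_0$, $\re\lambda\ge\gamma$ and $|\lambda|\ge\lambda_1$. The spectrum of $A_0$ in $\re\lambda>0$ consists of isolated eigenvalues. If none of them has real part $\gamma$, then invertibility and \eqref{res} hold on the whole line $\re\lambda=\gamma$ for small $\nu$.
\end{lemma}
\begin{proof}
Let $\re\lambda\ge\gamma$, $\tau=\nu\lambda$, $v=v_\tau$ and $g=(\lambda-A_\tau)\eta$. Fix a positive $\varrho\in L_2(\R)\cap C_0(\R)$ that dominates the finitely many $H^\infty$ coefficients occurring below. Put
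\[
|\eta|_c=\|\Sigma(\eta)\|+\|\varrho\eta\|+\|\varrho\eta'\|,\quad\mathfrak n=\|\eta\|_{3/2}+|\lambda|\|\eta\|_{1/2},\quad\mathfrak e=\|g\|_{1/2}+|\eta|_c .
\]
The seminorm $|\cdot|_c$ is compact on $Z^{3/2}$, and $|\eta|_c\lesssim\|\eta\|_1\lesssim|\lambda|^{-1/2}\mathfrak n$. Lemma \ref{lem:K} and the equation $\lambda\eta=g+A_\tau\eta$ give
\begin{equation}\label{e0}
\mathfrak n\lesssim\|\eta'\|_{H^{1/2}}+\mathfrak e,\qquad|v|_\tau+\|v\|_{H^1(B)}\lesssim\mathfrak n .
\end{equation}
On $\Gamma_*$ we have $G(\eta)\cdot\varphi'=\omega^{-3}\eta'(\varphi\cdot N)'+\kappa(\eta\varphi_1)'$. Hence \eqref{veq} reads
\begin{equation}\label{e1}
a_\tau(v,\varphi)+\sigma\int_\R\omega^{-3}\eta'(\bar\varphi\cdot N)'=O\bigl(|\eta|_c\|\varphi\|_{H^1(B)}\bigr).
\end{equation}

First take $\varphi=v$, insert $v\cdot N=\lambda\eta+(\beta\eta)'-g$ and take real parts. An integration by parts shows $\re\int\omega^{-3}\eta'(\beta\bar\eta)''=O(\mathfrak n|\eta|_c)$. Therefore
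\begin{equation}\label{e2}
\|\nabla v\|^2+\|\eta'\|^2\lesssim\mathfrak n\mathfrak e .
\end{equation}
Next take $\varphi=-\cP\nabla^\perp E\cH\eta$. Then $\varphi\cdot N=|\partial_x|\eta$, $\|\varphi\|_{H^1}\lesssim\mathfrak n$ and $\|\varphi\|\lesssim\mathfrak n/|\lambda|$. In particular $|\tau|\|v\|\|\varphi\|\lesssim\nu^{1/2}\mathfrak n^2$. For $f=\eta'$ we use the identity
\[
\re\int\omega^{-3}f\,|\partial_x|\bar f=\frac1{2\pi}\iint\frac{|f(x)-f(x')|^2}{\omega(x)^3|x-x'|^2}\,dx\,dx'+\frac12\int|f|^2\,|\partial_x|(\omega^{-3}-1).
\]
It yields $\|\eta'\|^2_{\dot H^{1/2}}\lesssim\mathfrak n\|\nabla v\|+\nu^{1/2}\mathfrak n^2+\mathfrak n\mathfrak e$. Together with \eqref{e0} and \eqref{e2} this gives $\mathfrak n\lesssim\mathfrak e$ for small $\nu$. Consequently $\lambda-A_\tau$ has closed range and finite dimensional kernel, and \eqref{res} holds for large $|\lambda|$.

To prove surjectivity, let first $\beta=0$, $\nu>0$, and let $\lambda$ be real and large. Define $K^0$ like $K_\tau$, but with right hand side $0$ in \eqref{e1}. Then $K_\tau-K^0$ is compact. Given $g\in H^\infty$, substitute $\eta=(g+v\cdot N)/\lambda$ and solve for $v$ by the Lax-Milgram lemma on $\{v\in V:v\cdot N\in H^1(\R)\}$. The equation then shows $\omega^{-3}\eta'\in H^{1/2}$, so that $\eta\in Z^{3/2}$. Thus $\lambda-K^0$ has dense and closed range. It follows that $\lambda-K_\tau$ has nonnegative index. Being injective, it is invertible.

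The estimate \eqref{res} is uniform if $\beta$ is replaced by $\theta\beta$, $0\le\theta\le1$, and $K_\tau$ is norm continuous in $\tau$. The method of continuity in $(\theta,\nu,\lambda)$ proves the first assertion. The second follows from the stability of the index and the analytic Fredholm theorem, see \cite{Kato}. For the third, use $A_{\nu\lambda}\to A_0$ on the compact set $\{\re\lambda=\gamma,\ |\lambda|\le\lambda_1\}$.
\end{proof}

We return to the flat coordinates. For $z=(w,\eta)$ let
\[
\cL_\nu(\lambda)z=\Bigl(\phi\mapsto\nu\lambda\int\rho\,\cP w\cdot\cP\bar\phi+\cS'(w,\eta)[\bar\phi],\ \ \lambda\eta-w_2(\cdot,0)\Bigr).
\]
We equip $V\times Z^{3/2}$ and $V'\times Z^{1/2}$ with the norms
\[
\|z\|_{X(\lambda)}=|w|_{\nu\lambda}+\|\eta\|_{3/2}+|\lambda|\|\eta\|_{1/2},\qquad\|(F,g)\|_{Y(\lambda)}=\sup_{|\phi|_{\nu\lambda}\le1}|F[\phi]|+\|g\|_{1/2}.
\]
The symbol $\ell^C$ stands for a power of $\ell$ whose exponent is independent of $\nu$ and $\lambda$.

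\begin{lemma}\label{lem:full}
Suppose that $A_0$ has no eigenvalue with real part $\gamma>0$.
\begin{itemize}
\item[a)] For small $\nu>0$ and $\re\lambda=\gamma$ the operator $\cL_\nu(\lambda)$ is invertible, and for each $k\ge0$
\[
\sum_{i\le k}\|\partial_x^i\cL_\nu(\lambda)^{-1}f\|_{X(\lambda)}\lesssim\ell^C\sum_{i\le k}\|\partial_x^if\|_{Y(\lambda)} .
\]
\item[b)] If $\eta\in Z^{3/2}$ and $(\lambda_0-A_0)\eta\in H^\infty$ for some $\lambda_0$, then $\eta'\in H^\infty$.
\item[c)] If $A_0\eta_0=\lambda_0\eta_0$ and $\re\lambda_0>0$, there are $z_\nu=(w_\nu,\eta_0)$ such that for each $i\ge0$
\[
\|\partial_x^iz_\nu\|_{X(\gamma)}\lesssim\ell^C,\qquad\|\partial_x^i\cL_\nu(\lambda_0)z_\nu\|_{Y(\gamma)}\lesssim\nu^{1/20}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\tau=\nu\lambda$. Since $\cP$ is the identity outside $B$, \eqref{trace} shows that $\cP^{\pm1}$ have norm $\lesssim\ell$ with respect to $|\cdot|_\tau$. Replace $\cP w$ in the inertial term by the field $v$ from \eqref{good}. This changes the operator by $O(\nu\ell^C)$, because $R\eta$ is supported in $B$ and $|\tau|\|R\eta\|\lesssim\nu|\lambda|\|\eta\|_{1/2}$.

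It therefore suffices to invert the modified operator. Given $f=(F,g)$, solve $a_\tau(v_F,\cP\phi)=F[\phi]$. By Lemma \ref{lem:lin}, the unique solution is
\[
\eta=(\lambda-A_\tau)^{-1}(g+v_F\cdot N),\qquad v=v_F+v_\tau .
\]
Lemmas \ref{lem:K} and \ref{lem:res}, \eqref{trace} and \eqref{loc} give the estimate for $k=0$.

By \eqref{Ptrans}, $\cS'$ is a sum of integrals of a coefficient times one of $\nabla w$, $w$, $\nabla^2E\eta$, $\nabla E\eta$, $E\eta$ times one of $\nabla\phi,\phi$. The coefficients are smooth in each half plane, and their $x$-derivatives are supported in $B$. Hence all iterated commutators of $\cL_\nu(\lambda)$ with $\partial_x$ have norm $\lesssim\ell^C$ from $X(\lambda)$ to $Y(\lambda)$. Difference quotients and induction give the general case.

b) Let $w\in\dot V$ correspond to $v_0$ by \eqref{good}. Then $z=(w,\eta)$ satisfies $\cL_0(\lambda_0)z=(0,g)$ with $g\in H^\infty$. The difference quotients of $z$ in $x$ lie in $V\times Z^{3/2}$ and are bounded in $L_2\times Z^{1/2}$. For a fixed small $\nu>0$, their images under $\cL_\nu(\gamma)$ are therefore bounded in $Y(\gamma)$. By a), $\partial_xz\in V\times Z^{3/2}$. Now iterate.

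c) Let $w_\nu$ correspond by \eqref{good} to the solution of \eqref{veq} with $\eta=\eta_0$ and $\tau=\nu\lambda_0$. The equation for $w_\nu$ alone is coercive with constant $\gtrsim\ell^{-2}$, and $\eta_0'\in H^\infty$ by b). Differentiating it as in a) gives the first bound. By Lemma \ref{lem:K}, $\|\cL_\nu(\lambda_0)z_\nu\|_{Y(\gamma)}\lesssim\nu^{1/8}$. The second bound follows by interpolation with the bound $\ell^C$ for the derivative of order $2i$.
\end{proof}

\subsection{Existence of unstable profiles}\label{sec:33}
\begin{proposition}\label{prop:unst}
For all $\mu_1,\mu_2,\sigma,\delta>0$ there is a profile with $|h_*'|\le\delta$ for which $A_0$ has an eigenvalue with positive real part.
\end{proposition}
In both cases of the proof we construct the eigenfunction first and then read off $\beta$ or $b$. To identify solutions of \eqref{veq} with layer potentials, we use the following fact. If $f\in\dot V$ satisfies $a_0(f,\cdot)=0$ and $f(\cdot,0)\in Z^{1/2}+L_2$, then $f$ is constant and hence zero.

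\begin{proof}[Proof for $\mu_1=\mu_2$]
Since $K_0$ is proportional to $\sigma/\mu$, we may assume $\sigma=4\mu$.

\emph{Step 1: a formula for $K_0$.} Let $\eta$ be smooth and, with all its derivatives, $O(|x|^{-3})$. Then $v_0$ is the Stokes potential of the force $\sigma G(\eta)'\,dx$ on $\Gamma_*$. We use the fundamental solution $\frac1{8\pi}|X|^2\log|X|$ of $\Delta^2$ and integrate by parts. Up to a constant, the stream function of $v_0$ at a point $X$ is
\[
\frac1\pi\int_\R\Bigl(G\cdot N\,\log|X-X'|-(G\cdot e^\perp)(T\cdot e)\Bigr)dx' .
\]
Here $X'=(x',h_*(x'))$, $e$ is the unit vector in direction $X-X'$, and $e^\perp$ is $e$ turned clockwise by a right angle. In this step $G,N,T,h_*',\omega,\kappa$ are evaluated at $x'$.

For $X=(x,h_*(x))$ let $p=(h_*(x)-h_*(x'))/(x-x')$ be the slope of the chord. Then $G\cdot N=(\eta/\omega)'$ and
\[
-(G\cdot e^\perp)(T\cdot e)=\frac{(1+ph_*')^2}{\omega^3(1+p^2)}\,\eta'-\frac{p(1+ph_*')}{1+p^2}\,\kappa\eta .
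\]
We insert $(1+ph_*')^2=\omega^2(1+p^2)-(h_*'-p)^2$ and integrate by parts once more. This gives $K_0\eta=-(\Psi\eta)'$, where
\begin{gather*}
\Psi\eta(x)=\cH(\eta/\omega)(x)+\frac1\pi\int_\R\bigl(k(x,x')-k_\infty(x')\bigr)\eta(x')\,dx',\\
k=\partial_{x'}\Bigl(\frac{(h_*'-p)^2}{\omega^3(1+p^2)}\Bigr)+\frac{\kappa(h_*'-p)}{1+p^2}-\frac{p\,\partial_{x'}p}{\omega(1+p^2)},\qquad k_\infty=\frac{3\kappa h_*'}{\omega^2}.
\end{gather*}
The function $k_\infty$ is the value of $k$ for $p\equiv0$. Subtracting it fixes the constant so that $\Psi\eta(\pm\infty)=0$.

\emph{Step 2: choice of $h_*$.} Take $h_*$ even with mean zero, $|h_*'|\le\delta$, $h_*(0)=0$ and $h_*(1)=h_*'(1)=\delta/2$. These conditions leave $h_*''(1)$ free, and we choose it so negative that
\begin{equation}\label{bend}
-1/\omega(1)-k_\infty(1)>0 .
\end{equation}
For $L>0$ put $f_L(x)=x/(x^2+L^2)^2$, so that
\[
\cH f_L(x)=\frac{x^2-L^2}{2L(x^2+L^2)^2}.
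\]
Let $\eta$ be an odd test function plus a multiple of $f_L$. Then $\Psi\eta$ is smooth and even. For large $|x|$ it is a smooth function of $1/x$ that vanishes at infinity. Hence we can define
\[
I_1(\eta)=\int_0^\infty\eta,\qquad I_2(\eta)=\Psi\eta(0),\qquad I_3(\eta)=\lim_{x\to\infty}x^2\,\Psi\eta(x).
\]
All three values $I_i(f_L)$ tend to $0$ as $L\to\infty$.

At $(x,x')=(0,1)$ we have $p=h_*'$ and $\partial_{x'}p=0$, so $k(0,1)=0$. By \eqref{bend}, $I_2>0$ for the odd extension of a narrow positive bump at $x'=1$. Add the odd extension of a positive bump of mass $1$ at a distant point $x_1$. This changes $I_2$ by $O(1/x_1)$ and $I_3$ by $2x_1/\pi+O(1)$. We obtain an odd $\eta_1\in C_c^\infty$, nonnegative for $x>0$, with $I_i(\eta_1)>0$ for $i=1,2,3$.

\emph{Step 3: choice of $\beta$.} Let $\eta=\eta_1+\theta f_L$ with $0\le\theta\le\theta_1:=4(I_1I_3/I_2)(\eta_1)$. For large $L$ all $I_i(\eta)$ are positive, and $\theta I_2(\eta)-2I_1(\eta)I_3(\eta)$ is negative at $\theta=0$ and positive at $\theta=\theta_1$. Choose a zero $\theta>0$ and put
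\[
\lambda=\frac{I_2(\eta)}{I_1(\eta)}>0,\qquad F(x)=\lambda\int_x^\infty\eta-\Psi\eta(x).
\]
Then $F$ is even and $F(0)=0$. Since $\lambda\theta/2=I_3(\eta)$, we also have $F=O(x^{-4})$. The only zero of $\eta$ is the simple zero at $0$, and $\eta\sim\theta x^{-3}$ at infinity. So $\beta:=F/\eta$ is smooth, and for large $|x|$ it is a smooth function of $1/x$ that vanishes at infinity. In particular $\beta\in H^\infty$. Differentiating $\beta\eta=F$ gives $A_0\eta=\lambda\eta$.

By Lemma \ref{lem:res} this eigenvalue is isolated. Cutting off $\beta$ far away changes $A_0:Z^{3/2}\to Z^{1/2}$ arbitrarily little in norm. The Riesz projection for a small circle around $\lambda$ stays nonzero, so an unstable eigenvalue persists for some $\beta\in C_c^\infty$.
\end{proof}

\begin{proof}[Proof for $\mu_1\ne\mu_2$]
Take $h_*=d\,h_1$, where $h_1\in C_c^\infty$ has mean zero, $h_1(x)=x^2$ on $[-1,1]$, and $d>0$ is small.

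\emph{Step 1: the flow generated by a slip.} Given $g\in C_c^\infty(-1,1)$, we seek a decaying solution $u^g$ of the homogeneous Stokes equations in both phases with continuous traction and $[u^g]=gT$. We use the double layer potential
\[
\mathcal Df(X)=\frac1\pi\int_\R\frac{\zeta\,(\zeta\cdot f(x'))\,(\zeta\cdot N(x'))}{|\zeta|^4}\,dx',\qquad\zeta=(x',h_*(x'))-X .
\]
For $f\in H^\infty$ it solves the Stokes equations with viscosity $1$ off $\Gamma_*$ and has finite Dirichlet integral on both sides. Its traction is continuous. Its upper and lower traces are $\mp\frac12f+\mathcal D_0f$, where $\mathcal D_0f$ is the value of the integral on $\Gamma_*$; see \cite{Lad,Poz}. Thus $u^g=\mu^{-1}\mathcal Df$ has the required properties if
\[
-m_0f+[\mu^{-1}]\,\mathcal D_0f=gT,\qquad m_0=\tfrac12(\mu_1^{-1}+\mu_2^{-1}).
\]
The kernel of $\mathcal D_0$ is smooth and vanishes when $x,x'\notin\supp h_1$. With its derivatives it is $O(d/(1+|x-x'|))$, and so it is $O(d)$ in $L_2(\R^2)$. A Neumann series gives a solution $f\in H^\infty$ with $f=-ge_1/m_0+O(d)$ in $L_2$.

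The normal velocity $\mathcal Cg:=u^g\cdot N\in H^\infty$ is the same on both sides. Adding the two trace formulas gives $(\mu_1+\mu_2)\mathcal Cg=2N\cdot\mathcal D_0f$. The operator $N\cdot\mathcal D_0:L_2\to L_\infty(-1,1)$ has norm $O(d^2)$. For $x,x'\in[-1,1]$ we have $\zeta\cdot N(x)=-\zeta\cdot N(x')=d(x-x')^2$. Therefore, uniformly on $[-1,1]$,
\[
(\mu_1+\mu_2)\,\mathcal Cg(x)=\frac{2d^2}{\pi m_0}\int(x'-x)g(x')\,dx'+O(d^3).
\]
Fix $g$ with $\int g=0$ and $\int x'g=1$. Then fix $d$ so small that $\mathcal Cg>0$ on $[-1,1]$ and $|h_*'|\le\delta$.

\emph{Step 2: choice of $b$.} Let $K$ be the operator $A_0$ of the profile $(h_*,0,0)$. For a profile $(h_*,0,b)$ we have $R\eta=\eta\,\partial_yU_{*,1}\,T$ on both sides of $\Gamma_*$. So the field $v_0-R\eta$ has normal velocity $A_0\eta$ and jump $-b\eta T$. With derivatives taken in each phase, it solves \eqref{veq} with $\tau=0$ and $\Sigma=0$. Subtracting the corresponding field for $b=0$, we find
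\[
A_0\eta=K\eta-\mathcal C(b\eta)
\]
for smooth $\eta\in Z^{3/2}$ and $b\in C_c^\infty(-1,1)$.

For large $\lambda>0$ let $\eta=(\lambda-K)^{-1}\mathcal Cg$. This function is smooth by Lemma \ref{lem:full} b). By \eqref{res},
\[
\|\lambda\eta-\mathcal Cg\|_{L_\infty}\lesssim\|(\lambda-K)^{-1}K\mathcal Cg\|_1\lesssim\lambda^{-1/2}.
\]
Hence $\eta>0$ on $[-1,1]$ if $\lambda$ is large. With $b=-g/\eta\in C_c^\infty(-1,1)$ we obtain $A_0\eta=K\eta+\mathcal Cg=\lambda\eta$.
\end{proof}

\section{Non-uniqueness of weak solutions}\label{sec:4}
\subsection{Results for the transformed problem}\label{sec:41}
Fix a profile from Proposition \ref{prop:unst} with an unstable eigenpair $(\lambda_0,\eta_0)$. Fix $\gamma\in(0,\re\lambda_0)$ that is not the real part of an eigenvalue, and an integer $k\ge2$. Let $c$ be the control \eqref{back}, $\bar H=rH_*(x/r,y/r)$ and $\bar w=\cP_{\bar H}^{-1}\bar u$. We use $s$ as the time variable and write, for $z=(w,\eta)$,
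\[
\cN(z):=\cN(\bar w+w,\bar H+E\eta)=\cL z+\mathcal R(z).
\]
Here $\cL$ is the derivative at $z=0$. Note that $\cN(0)=0$.

Let $s_j=-j^2$, $\nu_j=r(s_j)$ and $\ell_j=\log(1/\nu_j)=4\log^2j$. Take a smooth $\Theta$ with $\Theta=1$ on $(-\infty,0]$ and $\Theta=0$ on $[1,\infty)$, and put
\[
\chi_j(s)=\Theta(s-s_j)-\Theta(s-s_{j+1}),\qquad\tilde\chi_j(s)=\Theta(|s-s_j|/j-3).
\]
Then $\sum_{j\ge j_0}\chi_j=1$ for $s\le s_{j_0}$, and $\tilde\chi_j=1$ on $\supp\chi_j$. The derivatives of $\tilde\chi_j$ are $O(1/j)$. Its support lies in $S_j=\{|s-s_j|\le4j\}$, and $S_j$ meets $S_i$ only if $|i-j|\le4$.

By \emph{$j$-units} we mean that $x,y,H,\eta$ are measured in units of $\nu_j$. In these units the Reynolds number is $\nu_j$ and the time derivative is $\theta\partial_s$, where $\theta=\nu_j/r(s)$. By \eqref{scale},
\begin{equation}\label{slow}
\theta-1,\ \varepsilon\text{ and all their derivatives are }O(j^{-1}\log j)\quad\text{for }|s-s_j|\lesssim j .
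\end{equation}
In $j$-units, with $\nu=\nu_j$ and $\check z(\lambda)=\int_\R e^{-\lambda s}z\,ds$, define
\[
\|z\|_{X_j}^2=\sum_{i_1+i_2\le k}\int_{\re\lambda=\gamma}|\lambda|^{2i_1}\|\partial_x^{i_2}\check z(\lambda)\|^2_{X(\lambda)}\,|d\lambda|,
\]
and define $Y_j$ in the same way from $Y(\lambda)$. Thus $X_j$ measures the derivatives of $e^{-\gamma s}z$ of order at most $k$ in $(s,x)$ in the norm
\begin{equation}\label{norm}
\|\nabla w\|_{L_2(\R;L_2)}+\nu^{1/2}\|w\|_{H^{1/2}(\R;L_2)}+\|\eta\|_{L_2(\R;Z^{3/2})}+\|\eta\|_{H^1(\R;Z^{1/2})}.
\end{equation}
Since $\nu_{j+1}/\nu_j\to1$, the norms with indices $i,j$ are uniformly equivalent for $|i-j|\le4$. Multiplication by the cutoffs is uniformly bounded. Let $\cL_j$ be the autonomous operator $\cL_{\nu_j}(\partial_s)$ in $j$-units. By Lemma \ref{lem:full} a) and Plancherel's theorem,
\begin{equation}\label{inv}
\|\cL_j^{-1}\|_{Y_j\to X_j}\lesssim\ell_j^C .
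\end{equation}

\begin{lemma}\label{lem:slab}
For large $j$ and $|i-j|\le4$ we have
\begin{gather}
\|\chi_i(\cL-\cL_j)z\|_{Y_j}+\|\cL_j(\tilde\chi_jz)-\tilde\chi_j\cL_jz\|_{Y_j}\le j^{-1/2}\|z\|_{X_j},\label{linerr}\\
\|\chi_j(\mathcal R(z)-\mathcal R(\tilde z))\|_{Y_j}\le j^{-1}\|z-\tilde z\|_{X_j}\quad\text{if }\|z\|_{X_j},\|\tilde z\|_{X_j}\le j.\label{nonlin}
\end{gather}
\end{lemma}
\begin{proof}
We work in $j$-units. By \eqref{Ptrans}, $(\cL-\cL_j)z$ consists of three kinds of terms:
\begin{itemize}
\item the term $(\theta-1)\partial_s\eta$ in the second component;
\item an integral $\nu_j\int a\,\partial_sw\cdot\phi$;
\item integrals over $B$ of a coefficient $a$ times one of $\nabla w$, $w$, $\nabla^2E\eta$, $\nabla E\eta$, $E\eta$, $\partial_s\nabla E\eta$, $\partial_sE\eta$ times one of $\nabla\phi,\phi$.
\end{itemize}
By Lemma \ref{lem:back}, \eqref{slow} and $\nu_j\ll1/j$, each coefficient $a$ is $O(j^{-1}\log j)$ on $\supp\chi_i$, with its derivatives in $(s,x)$. The second kind is bounded by the duality of $H^{-1/2}$ and $H^{1/2}$ in $s$. The third is bounded by \eqref{ext} and \eqref{trace}. Hence the first term in \eqref{linerr} is $\lesssim j^{-1}\ell_j^C\|z\|_{X_j}$. The second term contains the factor $\tilde\chi_j'$ and is $\lesssim j^{-1}\|z\|_{X_j}$.

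For \eqref{nonlin}, let $X,Y$ be defined like $X_j,Y_j$ via \eqref{norm}, but with $\nu=1$ and without the weight $e^{-\gamma s}$. For functions supported in $S_j$ we have
\begin{equation}\label{compare}
e^{-Cj}\|z\|_X\le e^{\gamma s_j}\|z\|_{X_j}\le e^{Cj}\|z\|_X,
\end{equation}
and likewise for $Y$. Put
\[
\mathcal M=L_\infty(\R_y;H^k_{ul}(\R^2_{s,x})),\qquad\mathcal B^\vartheta=L_2(\R_y;H^\vartheta(\R^2_{s,x})).
\]
Since $k\ge2$, $\mathcal M$ is a Banach algebra on which smooth functions act smoothly. It multiplies $\mathcal B^\vartheta$ into itself for $0\le\vartheta\le k$. By \eqref{ext} and $H^1(\R_y)\subset L_\infty$, the norm $\|z\|_X$ controls
\[
w,\ E\eta,\ \nabla E\eta,\ \partial_sE\eta\in\mathcal M,\qquad\nabla w,\ \nabla^2E\eta,\ \partial_s\nabla E\eta\in\mathcal B^k,\qquad\partial_sw\in\mathcal B^{k-1/2}.
\]
The background has the same properties on $S_j$, with norms $O(j)$.

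Now $\chi_j\cN_1(z)[\phi]=\int(F_1:\nabla\phi+F_0\cdot\phi)$. Up to factors in $\mathcal M$, each term of $F_1$ is one element of $\mathcal B^k$. Each term of $F_0$ is one element of $\mathcal B^{k-1/2}$ or a product of two elements of $\mathcal B^k$. For the force term we use here that $c$ is smooth with compact support. Hence
\[
F_1\in\mathcal B^k,\qquad F_0\in\mathcal B^{k-1/2}+L_1(\R_y;H^k(\R^2_{s,x})).
\]
Such functionals belong to $Y$, because test fields in $L_2(\R;V)\cap H^{1/2}(\R;L_2)$ lie in $\mathcal B^{1/2}\cap L_\infty(\R_y;L_2)$. The component $\cN_2$ is linear. So $\chi_j\cN$ is a smooth map from a fixed ball in $X$ to $Y$, with second derivative bounded by a power of $j$.

As $\cN$ is local in $s$, we may replace $z,\tilde z$ by $\tilde\chi_jz,\tilde\chi_j\tilde z$. By \eqref{compare}, the Lipschitz constant in \eqref{nonlin} is then at most $e^{-\gamma j^2+Cj}$.
\end{proof}

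\begin{theorem}\label{thm:trans}
For every sufficiently large $j_0$ there are real solutions $z^a=(w^a,\eta^a)$, $a\in[-1,1]$, of $\cN(z)=0$ on $s<s_{j_0}$ with $z^0=0$ and
\begin{equation}\label{decay}
\|\tilde\chi_jz^a\|_X\le e^{-\gamma j^2+Cj}\quad\text{in $j$-units for all }j\ge j_0 .
\end{equation}
The functions $\eta^a$ are pairwise different on $(s_{j_0}-1,s_{j_0})$.
\end{theorem}
\begin{proof}
Put $s_*=s_{j_0}$ and $\zeta(s)=\Theta(s-s_*-1)\,\Theta(s_*-j_0-s)$. With $z_\nu$ from Lemma \ref{lem:full} c) for $\nu=\nu_{j_0}$, define in $j_0$-units
\[
z_*=\zeta(s)\,e^{\gamma s_*}\re\bigl(e^{\lambda_0(s-s_*)}z_\nu\bigr).
\]
We may assume $\re\eta_0\neq0$. Since $\re\lambda_0>\gamma$, we have $\|z_*\|_{X_{j_0}}\lesssim\ell_{j_0}^C$. All $\chi_j$ with $j\ge j_0$ vanish for $s\ge s_*+1$, so the right end of $\zeta$ does not contribute to $\chi_j\cL_{j_0}z_*$. Hence
\begin{equation}\label{quasi}
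\|\chi_j\cL_{j_0}z_*\|_{Y_{j_0}}\lesssim\nu_{j_0}^{1/20}+\ell_{j_0}^C\,e^{-(\re\lambda_0-\gamma)j_0}.
\end{equation}

Let $\mathcal F$ be the complete metric space of all sequences $F=(F_j)_{j\ge j_0}$ of real $F_j\in Y_j$, supported in $\supp\chi_j$, with $\|F\|:=\sup_j\|F_j\|_{Y_j}\le1$. For $|a|\le1$ and $F\in\mathcal F$ set
\[
z(a,F)=az_*+\sum_{i\ge j_0}\tilde\chi_i\cL_i^{-1}F_i,\qquad\mathcal T_j(a,F)=\chi_j\Bigl(\sum_{i\ge j_0}F_i-\cN(z(a,F))\Bigr).
\]
Only the terms with $|i-j|\le4$ enter $\mathcal T_j$, and $z_*$ enters only if $j\le j_0+4$. By \eqref{inv}, the relevant part of $z(a,F)$ has $X_j$ norm $\lesssim\ell_j^C$, so \eqref{nonlin} applies. With $z_i=\cL_i^{-1}F_i$ we have
\[
\cL(\tilde\chi_iz_i)-F_i=(\cL-\cL_i)(\tilde\chi_iz_i)+\bigl(\cL_i(\tilde\chi_iz_i)-\tilde\chi_i\cL_iz_i\bigr).
\]
Recall that $\ell_j^C$ is only a power of $\log j$. Lemma \ref{lem:slab}, \eqref{inv} and \eqref{quasi} therefore show for large $j_0$ that
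\[
\|\mathcal T(a,F)-\mathcal T(\tilde a,\tilde F)\|\le j_0^{-1/4}\bigl(|a-\tilde a|+\|F-\tilde F\|\bigr).
\]
Moreover $\mathcal T(0,0)=0$. By Banach's theorem, $\mathcal T(a,\cdot)$ has a fixed point $F^a\in\mathcal F$, and
\[
F^0=0,\qquad\|F^a-F^{\tilde a}\|\le2j_0^{-1/4}|a-\tilde a| .
\]
Let $z^a=z(a,F^a)$. Summing the fixed point equations over $j$ gives $\cN(z^a)=0$ for $s<s_*$. The bound \eqref{decay} follows from \eqref{inv} and \eqref{compare}.

Finally, measure $e^{-\gamma s}\eta$ in $L_2(s_*-1,s_*;Z^{1/2})$, in $j_0$-units. For $z_*$ this norm is a positive constant independent of $j_0$. For $z^a-z^{\tilde a}-(a-\tilde a)z_*$ it is $\lesssim\ell_{j_0}^Cj_0^{-1/4}|a-\tilde a|$. Hence $\eta^a\ne\eta^{\tilde a}$ for $a\ne\tilde a$ if $j_0$ is large.
\end{proof}

\subsection{Results for the original problem}\label{sec:42}
We can now prove the main result.

\begin{theorem}\label{thm:main}
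Let $\rho_1,\rho_2,\mu_1,\mu_2,\sigma,\delta>0$ and $m\in\N$, $m\ge4$. There are $t_0>0$ and a control $c\in C^\infty((0,t_0]\times\R^2)$, with $c(t)$ supported in the ball of radius $t$ and
\begin{equation}\label{cspace}
c\in L_\infty(0,t_0;H^{-1}),\qquad c\in L_p(0,t_0;L_{\tilde p})\quad\text{whenever }p,\tilde p\ge1,\ \frac1p+\frac2{\tilde p}>2,
\end{equation}
for which \eqref{P} has pairwise different weak solutions $(u^a,h^a)$, $a\in[-1,1]$, with the following properties.
\begin{itemize}
\item[a)] $(u^a,h^a)\in C([0,t_0];L_2\times H^1)$, $u^a\in L_\infty(0,t_0;H^1\cap L_\infty)$ and $|\partial_xh^a|\le\delta$. The energy equality \eqref{energy} holds for all $t\in[0,t_0]$.
\item[b)] For each $t_1>0$, the functions $h^a$ and $u^a$ are of class $H^m$ in space and time on $t_1<t<t_0$, the latter in each phase. With a suitable pressure they solve \eqref{P} classically for $t>0$.
\item[c)] $\|u^a(t)-u^0(t)\|_{L_2}+\|h^a(t)-h^0(t)\|_{H^1}=O(t^i)$ as $t\to0$, for every $i\in\N$.
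\end{itemize}
The time $t_0$ can be taken arbitrarily small, with $\|c\|_{L_\infty(0,t_0;H^{-1})}$ bounded independently of $t_0$.
\end{theorem}
\begin{proof}
Take an unstable profile with $|h_*'|\le\delta/2$. Apply Theorem \ref{thm:trans} with $k$ large in terms of $m$, and put
\[
t_0=t(s_{j_0}),\qquad H^a=\bar H+E\eta^a,\qquad h^a=\bar h+\eta^a,\qquad u^a=\cP_{H^a}(\bar w+w^a).
\]

\emph{The control.} The support of $c(t)$ has radius $O(r)=o(t)$. By \eqref{back}, the functions $\partial_t\bar u$, $\bar u\cdot\nabla\bar u$, $\nabla\bar u$ and $\bar q$ are bounded in $L_2$ uniformly in $t$. By scale invariance, the surface term in \eqref{weak} for $\bar h$ is $O(\|\nabla\varphi\|)$ uniformly in $t$. The equation thus gives $c\in L_\infty(0,t_0;H^{-1})$. Next, $\|c(t)\|_{L_{\tilde p}}\lesssim r^{2/\tilde p-2}$ and $dt=r\,ds$. Every positive power of $r$ is integrable in $s$, and \eqref{cspace} follows.

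\emph{Bounds.} By \eqref{decay} and \eqref{scale}, the perturbation is $O(r^i)$ for every $i$. This remains true in physical units. It applies to the norms of $w^a(t)$ and $\nabla E\eta^a(t)$ in $H^1\cap L_\infty$ and of $E\eta^a(t)$ in $L_\infty$. In particular $J\ge\frac12$ and $|\partial_xh^a|\le\delta$ for large $j_0$. The kinematic equation gives $\eta^a(t)=\int_0^tw_2^a(\cdot,0)\,dt$, which bounds $\eta^a$ in $L_2$. The background satisfies
\[
\|\bar u\|_{L_\infty}+\|\nabla\bar u\|\lesssim1,\qquad\|\bar u\|+\|\bar h\|_{H^1}^2\lesssim r,\qquad\|\nabla\bar u\|_{L_\infty}\lesssim r^{-1}.
\]
This proves c), and the bounds and the continuity in a), with zero initial values.

\emph{Regularity.} By de Rham's theorem there is a pressure. In each phase the vorticity $\varpi=\curl u^a$ satisfies
\[
\rho(\partial_t+u^a\cdot\nabla)\varpi-\mu\Delta\varpi=\curl c .
\]
We pass to flat coordinates and $j$-units, on an $s$-interval of length one. There $\varpi\in\mathcal B^k$, and $\nabla H^a$ is of class $H^{k+1}$ in all variables. The equation takes the form $\partial_y^2(\mathfrak a\varpi)=\partial_yf_1+f_0$ with $\mathfrak a\gtrsim1$. The terms $f_0,f_1$ contain at most two derivatives of $\varpi$ in $(s,x)$ and none in $y$. In each half plane we thus gain one $y$-derivative of $\varpi$ at the cost of two tangential ones. The relations $\Div u^a=0$ and $\curl u^a=\varpi$ pass this gain on to the velocity.

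For large $k$, iteration bounds $\bar w+w^a$ piecewise in $H^{m+1}$, uniformly in $j$. Interpolation with \eqref{decay} gives
\begin{equation}\label{high}
w^a=O(r^i)\quad\text{piecewise in }H^m\text{ on unit $s$-intervals, for every }i .
\end{equation}
Integrating by parts in $\cN_1=0$ now yields the stress condition. This proves b).

\emph{Weak form and energy.} On $[t_1,t_0]$ the regularity in b) allows us to test the momentum equation with $\varphi$ and with $u^a$. This gives \eqref{weak}, \eqref{energy} and the transport equation with initial time $t_1$. The terms at $t_1$ converge to the initial data as $t_1\to0$.
\end{proof}

\begin{remark}
The velocities $u^a$ are bounded, so they lie in every Prodi-Serrin class. For two fluids such conditions therefore do not imply uniqueness. Adding a periodic third variable on which nothing depends gives the same conclusion in three dimensions.
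\end{remark}

\begin{remark}
There is no conflict with weak-strong uniqueness \cite{FH}. The curvature of $h^a$ is of order $1/r$, so none of the solutions is strong up to $t=0$. The line $1/p+2/\tilde p=2$ in \eqref{cspace} is the critical one for the capillary scaling of section \ref{sec:2}. The control is essential in the construction, and we make no claim about uniqueness for $c=0$.
\end{remark}

\section{Consequences for optimal control}\label{sec:5}
One might hope to single out one solution by approximating $c$ with better controls. We show that each of them is selected by some approximation. Call a control \emph{regular} if it belongs to $L_p(0,t_0;H^1_p)$ for all $2\le p<\infty$, vanishes near $t=0$, and admits a classical finite energy solution that is at rest near $t=0$. These controls lie in the spaces used in \cite{DHUU}, though they need not be small there.

\begin{corollary}\label{cor:control}
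Let $m$ in Theorem \ref{thm:main} be large. For each $a\in[-1,1]$ there are regular controls $c_j\to c$ in $L_2(0,t_0;V')$ whose classical solutions converge to $(u^a,h^a)$ in $C([0,t_0];L_2\times H^1)$. Consequently, for every time horizon $t_1>0$, the classical control-to-state map has no continuous extension to any ball around $0$ in $L_2(0,t_1;V')$, not even with values in distributions.
\end{corollary}
\begin{proof}
We switch the solution on during $s_j\le s\le s_j+1$, using $\zeta=1-\Theta(s-s_j)$. In $j$-units, the solenoidal field
\[
W=-\nabla^\perp\Bigl(\chi(y)\int_{-\infty}^x\bar h\Bigr)+\int_0^tw^a\,dt
\]
satisfies $W_2(\cdot,0)=h^a$. By \eqref{high}, it is bounded piecewise in $H^m$ on this interval, uniformly in $j$. Put
\[
H_j=\zeta H^a,\qquad h_j=\zeta h^a,\qquad w_j=\zeta(\bar w+w^a)+(\partial_t\zeta)W,
\]
and multiply the transformed pressure by $\zeta$. Then $\cP_{H_j}w_j$ is solenoidal and continuous, and it transports the graph of $h_j$.

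With $Y=y-h_j$, add $(\psi_2Y^2+\psi_3Y^3)\chi(Y)$ to the stream function and $(q_0+q_1Y)\chi(Y)$ to the pressure in the upper fluid. As in Lemma \ref{lem:back}, choose $\psi_2,q_0$ so that the stress condition holds. Then choose $\psi_3,q_1$ so that the force $c_j$ defined by the momentum equation is continuous across the interface. These corrections cost a fixed number of derivatives and vanish outside the switching interval.

So $c_j$ is regular, equals $0$ for $s\le s_j$ and equals $c$ for $s\ge s_j+1$. The solution equals $(u^a,h^a)$ for $s\ge s_j+1$. On the switching interval it is bounded in high Sobolev norms in $j$-units. As in the proof of \eqref{cspace}, scaling shows that $\|c_j(t)\|_{V'}$ is bounded there and that the state tends to $0$ in $L_2\times H^1$. Since $t(s_j+1)\to0$, both convergence statements follow.

Two different values of $a$ show that no extension is continuous at $c$. Finally, $\|c\|_{L_2(0,t_0;V')}\lesssim t_0^{1/2}$ is arbitrarily small. For a given horizon $t_1$ we leave the fluids at rest until time $t_1-t_0$.
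\end{proof}

In particular, the tracking functional $\int_0^{t_0}\|u-u^0\|^2\,dt$, regarded as a function of regular controls, has no limit at $c$. The reduced formulation on $L_2(0,t_0;V')$, which is available for a single fluid in the plane, thus has no continuous counterpart for two fluids with surface tension. One has to use a stronger control space, as in \cite{DHUU}, or optimize over pairs of controls and states.

\begin{thebibliography}{99}
\bibitem{Abels} H.~Abels. On generalized solutions of two-phase flows for viscous incompressible fluids. \emph{Interfaces Free Bound.}, 9:31--65, 2007.
\bibitem{AT} F.~Abergel and R.~Temam. On some control problems in fluid mechanics. \emph{Theor. Comput. Fluid Dyn.}, 1:303--325, 1990.
\bibitem{ABC} D.~Albritton, E.~Bru\'e, and M.~Colombo. Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. \emph{Ann. of Math.}, 196:415--455, 2022.
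\bibitem{AC} D.~Albritton and M.~Colombo. Non-uniqueness of Leray solutions to the hypodissipative Navier-Stokes equations in two dimensions. \emph{Comm. Math. Phys.}, 402:429--446, 2023.
\bibitem{Ali} S.~Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations}, 14:173--230, 1989.
\bibitem{Beale} J.~T. Beale. Large-time regularity of viscous surface waves. \emph{Arch. Rational Mech. Anal.}, 84:307--352, 1984.
\bibitem{Den} I.~V. Denisova. Problem of the motion of two viscous incompressible fluids separated by a closed free interface. \emph{Acta Appl. Math.}, 37:31--40, 1994.
\bibitem{DHUU} E.~Diehl, J.~Haubner, M.~Ulbrich, and S.~Ulbrich. Differentiability results and sensitivity calculation for optimal control of incompressible two-phase Navier-Stokes equations with surface tension. arXiv:2003.04971, 2020.
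\bibitem{FH} J.~Fischer and S.~Hensel. Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.}, 236:967--1087, 2020.
\bibitem{HSWZ} T.~Hao, F.~Shao, D.~Wei, and Z.~Zhang. Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density. arXiv:2406.19907, 2024.
\bibitem{HK} M.~Hinze and K.~Kunisch. Second order methods for optimal control of time-dependent fluid flow. \emph{SIAM J. Control Optim.}, 40:925--946, 2001.
\bibitem{HWY} T.~Hou, Y.~Wang, and C.~Yang. Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation. Preprint, 2025.
\bibitem{JS} H.~Jia and V.~\v Sver\'ak. Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.}, 268:3734--3766, 2015.
\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.
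\bibitem{KPW} M.~K\"ohne, J.~Pr\"uss, and M.~Wilke. Qualitative behaviour of solutions for the two-phase Navier-Stokes equations with surface tension. \emph{Math. Ann.}, 356:737--792, 2013.
\bibitem{Lad} O.~A. Ladyzhenskaya. \emph{The Mathematical Theory of Viscous Incompressible Flow}. Gordon and Breach, second edition, 1969.
\bibitem{LP} J.-L. Lions and G.~Prodi. Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier-Stokes en dimension 2. \emph{C. R. Acad. Sci. Paris}, 248:3519--3521, 1959.
\bibitem{MS} F.~Mengual and M.~Solera. Sharp nonuniqueness for the forced 2D Navier-Stokes and dissipative SQG equations. arXiv:2601.00331, 2026.
\bibitem{Plo} P.~I. Plotnikov. Generalized solutions to a free boundary problem of motion of a non-Newtonian fluid. \emph{Siberian Math. J.}, 34:704--716, 1993.
\bibitem{Poz} C.~Pozrikidis. \emph{Boundary Integral and Singularity Methods for Linearized Viscous Flow}. Cambridge University Press, 1992.
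\bibitem{PS} J.~Pr\"uss and G.~Simonett. On the two-phase Navier-Stokes equations with surface tension. \emph{Interfaces Free Bound.}, 12:311--345, 2010.
\bibitem{Sk} S.~\v Skondri\'c. Inhomogeneous 2D Navier-Stokes equations: Existence, uniqueness, stability, continuity in time and energy conservation of weak solutions. arXiv:2504.16638, 2025.
\bibitem{Vishik} M.~Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II. arXiv:1805.09426 and arXiv:1805.09440, 2018.
\bibitem{Yih} C.-S. Yih. Instability due to viscosity stratification. \emph{J. Fluid Mech.}, 27:337--352, 1967.
\end{thebibliography}
\end{document}
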